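\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\MM}{\mathcal{M}(G)}
\newcommand{\MCV}{\mathcal{M}_{C,V}(G)}
\newcommand{\Oomega}{(\varOmega,\alpha)}
\newcommand{\Ttheta}{(\varTheta,\alpha)}
\newcommand{\Op}{\varOmega_{\rm p}}
\newcommand{\vL}{\varLambda}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\gammahat}{\widehat{\gamma}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Stability of pure point diffraction]
{Stability of pure point diffraction under deformation:\\[1mm]
a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baake and Lenz showed that equivariant local deformations of measure
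dynamical systems preserve pure point diffraction, minimality and unique
ergodicity and, for uniquely ergodic systems, the continuity of
eigenfunctions. We give an elementary proof of their theorem in its full
generality. The statement on diffraction is obtained from a finite open
cover and an average against a Fej\'er kernel, without spectral theory or
almost periodicity. The statement on eigenfunctions needs only the
existence of invariant measures.
\end{abstract}

\maketitle

\section{Introduction}

Quasicrystals are recognized by diffraction patterns that consist of sharp
peaks. A reasonable model should keep this feature when each atom is
displaced, or smeared out, by a rule that depends continuously on its
surroundings. Baake and Lenz \cite{BL2} proved that this is so, for dynamical
systems of translation bounded measures on any $\sigma$-compact locally
compact Abelian group. Informally, their main theorem says the following.

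\smallskip\noindent
{\bf Result.} {\it An admissible deformation of a measure or Delone dynamical
system is a factor of that system. It inherits pure point diffraction,
minimality and unique ergodicity. In the uniquely ergodic case, it also
inherits the continuity of eigenfunctions.}

\smallskip

The precise statements are Theorems~\ref{main} and~\ref{points} below, which
are Theorems~4 and~3 of \cite{BL2}. Our aim is a simpler proof.

\smallskip

The argument in \cite{BL2} passes from diffraction to the dynamical spectrum
and back, by the theorem that one is pure point precisely when the other is
\cite[Thm.~7]{BL}; see \cite{LMS} for its forerunner. That theorem rests on
the spectral theorem, the identification of the diffraction with a spectral
measure, an approximation argument for products of eigenfunctions, and the
Stone--Weierstra{\ss} theorem. A second approach goes through almost
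periodicity \cite{Gou,LS,Lenz,LSS}, and in \cite{LS} it covers measurable
perturbations as well. It relies on the characterization of pure point
measures by the Bohr almost periodicity of their Fourier transforms.

Here, we compare the two diffraction measures directly. By compactness, the
squared increment of an observable of the deformed system is at most a small
constant plus finitely many squared increments of linear observables of the
original system. After integration, this inequality is \emph{linear} in the
two diffraction measures. It can therefore be averaged against a Fej\'er
kernel, which removes the Bragg peaks and leaves an inequality between the
continuous parts. The closest earlier argument is that of Lenz \cite{Lenz},
who compares the same mean square increments on compact metric spaces. He
does so by an $\varepsilon$--$\delta$ relation, and concludes via almost
periods. The linear form of the comparison is what makes these unnecessary.

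For the continuity of eigenfunctions, \cite{BL2} uses Robinson's criterion
\cite{Rob} on the uniform convergence of twisted ergodic averages, along with
the mean ergodic theorem. For minimal metrizable systems, one may also use the
structure theory of mean equicontinuity \cite{DG,FGL}. We need no ergodic
theorem, and only observe that a certain compact invariant set is empty
because it cannot carry an invariant measure. Invariant measures on the
relative product are used in a similar spirit by Downarowicz and Glasner
\cite[Sec.~2]{DG}.

\smallskip

Section~\ref{general} fixes the notation and states two textbook facts.
Section~\ref{factors} treats the dynamical properties of factors, and
Section~\ref{diffraction} their diffraction. In Section~\ref{deform}, we
check that deformations are factors and obtain the main theorem. No result of
\cite{BL2} is used, and \cite{BL} is needed only for the basic setting.

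\section{Preliminaries on dynamical systems}\label{general}

Throughout, $G$ is a $\sigma$-compact locally compact Abelian (LCA) group,
and $|B|$ is the Haar measure of $B\subset G$. The dual group $\Ghat$ is
written multiplicatively, and
$\widehat{\varphi}(\chi)=\int_G\overline{\chi(t)}\,\varphi(t)\dd t$. All
measures are Radon measures. Compact spaces are Hausdorff, but need not be
metrizable.

A \emph{dynamical system} $\Oomega$ is a non-empty compact space with a
jointly continuous action of $G$. We write $\alpha$ for all actions. The
system is \emph{minimal} if every orbit is dense, and \emph{uniquely ergodic}
if it has exactly one invariant probability measure. Given an invariant
probability measure $m$, a non-zero $f\in L^2(\varOmega,m)$ is an
\emph{eigenfunction} with eigenvalue $\chi\in\Ghat$ if
\begin{equation}\label{eigen}
   f\circ\alpha_{-t} \;=\; \chi(t)\, f \qquad\text{for all } t\in G .
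\end{equation}
It is called \emph{continuous} if it has a continuous representative that
satisfies \eqref{eigen} at every point of $\varOmega$.

Our first tool is a special case of the Markov--Kakutani fixed point theorem
\cite[Thm.~V.10.6]{DS}.

\begin{fact}\label{MK}
  Let\/ $\Oomega$ be a dynamical system. Every non-empty, convex,
  weak-$*$ closed and\/ $\alpha$-invariant set of probability measures on\/
  $\varOmega$ contains an invariant measure. In particular, $\varOmega$
  carries an invariant probability measure. \qed
\end{fact}

The second tool, see \cite[Ch.~4]{Pat}, will be applied both to $G$ and to
countable Abelian groups with the counting measure $\#$.

\begin{fact}\label{Folner}
  Every\/ $\sigma$-compact LCA group has a F{\o}lner sequence, that is, a
  sequence of compact sets\/ $B_i$ of positive Haar measure with\/
  $|B_i\,\triangle\,(s+B_i)|/|B_i|\to 0$ for each group element\/ $s$. \qed
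\end{fact}

\section{Factors}\label{factors}

A \emph{factor map} from $\Oomega$ to $\Ttheta$ is a continuous surjection
$\varPhi\colon\varOmega\to\varTheta$ that commutes with the actions. If $m$
is an invariant probability measure on $\varOmega$, then so is its image
$\varPhi_*m$ on $\varTheta$.

\begin{prop}\label{inherit}
  Let\/ $\varPhi$ be a factor map from\/ $\Oomega$ to\/ $\Ttheta$.
\begin{itemize}
\item[\rm (a)] Minimality and unique ergodicity each pass from\/ $\Oomega$
  to\/ $\Ttheta$.
\item[\rm (b)] If\/ $\Oomega$ is uniquely ergodic and all its eigenfunctions
  are continuous, then all eigenfunctions of\/ $\Ttheta$ are continuous.
\end{itemize}
\end{prop}

\begin{proof}
(a): This is the usual argument. Dense orbits are mapped to dense orbits,
which settles minimality. Let $m$ be the only invariant probability measure
on $\varOmega$, and let $n$ be any invariant probability measure on
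$\varTheta$. A Hahn--Banach extension of the functional
$h\circ\varPhi\mapsto n(h)$, $h\in C(\varTheta)$, is a probability measure on
$\varOmega$ with image $n$. By Fact~\ref{MK}, one of the probability measures
with image $n$ is invariant. Hence $n=\varPhi_*m$.

\smallskip

(b): Let $g$ be a Borel representative of an eigenfunction of $\Ttheta$. Then
$g\circ\varPhi$ is an eigenfunction of $\Oomega$. So, outside an $m$-null
Borel set $N$, it agrees with a continuous $f$ that satisfies \eqref{eigen}
everywhere. For $c>0$, consider
\[
   X_c \;:=\; \{(\omega,\omega')\in\varOmega\times\varOmega :
   \varPhi(\omega)=\varPhi(\omega') \text{ and }
   |f(\omega)-f(\omega')|\ge c\}.
\]
This set is compact and, by \eqref{eigen}, invariant under the diagonal
action. If it were non-empty, it would carry an invariant probability
measure, by Fact~\ref{MK}. Both marginals of this measure would be invariant,
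hence equal to $m$. This is impossible, because
\[
   X_c \;\subset\; (N\times\varOmega)\cup(\varOmega\times N).
\]
Thus all $X_c$ are empty, which means that $f=h\circ\varPhi$ for a function
$h$ on $\varTheta$. As a continuous surjection between compact spaces,
$\varPhi$ is a quotient map, so $h$ is continuous. Finally, $h$ satisfies
\eqref{eigen} everywhere since $f$ does, and $h=g$ almost everywhere since
$\varPhi^{-1}(\{h\ne g\})\subset N$.
\end{proof}

\section{Diffraction of measure dynamical systems and their factors}
\label{diffraction}

We first recall the setting of \cite[Secs.~3 and~5]{BL}. Let $C_c(G)$ carry
its inductive limit topology, and let its dual $\MM$, the space of complex
measures on $G$, carry the vague topology. The group acts by
$(\alpha_t\omega)(\varphi)=\omega(\varphi(t+\cdot))$. For $C>0$ and a
non-empty, relatively compact open $V\subset G$, the set
\[
   \MCV \;:=\; \{\omega\in\MM : |\omega|(t+V)\le C \text{ for all } t\in G\}
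\]
is compact, and the action on it is jointly continuous. A non-empty closed
invariant subset $\varOmega$ of some $\MCV$ is called a \emph{translation
bounded measure dynamical system} (TMDS).

Each $\varphi\in C_c(G)$ gives a continuous function
$f_\varphi(\omega):=\int_G\varphi(-s)\dd\omega(s)$ on $\varOmega$. These
functions depend linearly on $\varphi$ and separate the points of
$\varOmega$. Given an invariant probability measure $m$, the
\emph{autocorrelation} is the positive definite measure $\gamma_m$ determined
by
$\gamma_m\big(\overline{\varphi}*\psi(-\,\cdot)\big)
 =\int\overline{f_\varphi}\,f_\psi\dd m$.
The \emph{diffraction measure} is its Fourier transform $\gammahat_m$. By the
definition of this transform \cite[\S4]{BF}, $\gammahat_m$ is a positive
measure on $\Ghat$ with
\begin{equation}\label{def-diff}
   \int_\varOmega |f_\varphi|^2\dd m
   \;=\; \int_{\Ghat}|\widehat{\varphi}|^2\dd\gammahat_m
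   \qquad\text{for all }\varphi\in C_c(G).
\end{equation}
Nothing else about $\gammahat_m$ will be needed. We write
$\rho^m_\varphi:=|\widehat{\varphi}|^2\,\gammahat_m$, which is a finite
measure. Applying \eqref{def-diff} to $\varphi(\cdot-t)-\varphi$ gives a form
of Dworkin's identity \cite{Dwo},
\begin{equation}\label{increment}
   \int_\varOmega |f_\varphi(\alpha_t\omega)-f_\varphi(\omega)|^2\dd m(\omega)
   \;=\; 2\int_{\Ghat}\big(1-\re\chi(t)\big)\dd\rho^m_\varphi(\chi).
\end{equation}

The measure $\gammahat_m$ is \emph{pure point} if its restriction to each
compact set is carried by a countable set. This holds if and only if each
$\rho^m_\varphi$ is carried by a countable set. Indeed, the open sets
$\{\widehat{\varphi}\ne0\}$ are $\sigma$-compact and cover $\Ghat$.

\smallskip

The following lemma is an instance of Bochner--Fej\'er summation, and we claim
no novelty for it. For the circle, compare the notion of a saturated subgroup
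due to Host, M\'ela and Parreau \cite{HMP}.

\begin{lemma}\label{fejer}
  Let\/ $\mu$ be a finite signed measure on\/ $\Ghat$ such that
\begin{equation}\label{hyp}
   \int_{\Ghat}\big(1-\re\chi(t)\big)\dd\mu(\chi)\;\le\;\varepsilon
   \qquad\text{for all } t\in G .
\end{equation}
  Then\/ $\mu(\Ghat\setminus H)\le\varepsilon$ for every countable
  subgroup\/ $H$ of\/ $\Ghat$.
\end{lemma}

\begin{proof}
Let $(B_i)$ be a F{\o}lner sequence in $G$. The averages of a character
$\chi\ne1$ over $B_i$ tend to $0$, because multiplication by a value
$\chi(s)\ne1$ changes them by $o(1)$. For a finite non-empty $F\subset H$, put
$P_F:=\big|\sum_{\eta\in F}\eta\,\big|^2/\#F$. Expanding the square gives
\[
   \lim_{i\to\infty}\frac{1}{|B_i|}\int_{B_i}P_F(t)\,\chi(t)\dd t
   \;=\;\frac{\#(F\cap\chi F)}{\#F}\;=:\;k_F(\chi)
\]
for each $\chi\in\Ghat$. Note that $0\le P_F\le\#F$ and $k_F(1)=1$. Multiply
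\eqref{hyp} by $P_F(t)$, average over $B_i$ and let $i\to\infty$. By Fubini's
theorem and dominated convergence,
\[
   \int_{\Ghat}(1-k_F)\dd\mu\;\le\;\varepsilon .
\]
Now, $k_F$ takes values in $[0,1]$ and vanishes outside $H$. As $F$ runs
through a F{\o}lner sequence of the discrete group $H$, it tends to $1$ at
each point of $H$. The claim follows, again by dominated convergence.
\end{proof}

We can now bound the diffraction of a factor by that of the original system.

\begin{theorem}\label{estimate}
  Let\/ $\varPhi\colon\varOmega\to\varTheta$ be a factor map between two\/
  {\rm TMDS}, let\/ $m$ be an invariant probability measure on\/ $\varOmega$,
  and put\/ $n=\varPhi_*m$. For each\/ $\psi\in C_c(G)$ and\/
  $\varepsilon>0$, there are\/ $\varphi_1,\dots,\varphi_\ell\in C_c(G)$ such
  that
\[
   \rho^n_\psi(\Ghat\setminus H)\;\le\;\varepsilon+
   \sum_{j=1}^{\ell}\rho^m_{\varphi_j}(\Ghat\setminus H)
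\]
  for every countable subgroup\/ $H$ of\/ $\Ghat$.
\end{theorem}

\begin{proof}
Put $g:=f_\psi\circ\varPhi$. The open sets
\[
   \big\{(\omega,\omega') : |g(\omega')-g(\omega)|^2
   <2\varepsilon+|f_\varphi(\omega')-f_\varphi(\omega)|^2\big\},
   \qquad\varphi\in C_c(G),
\]
cover $\varOmega\times\varOmega$. Indeed, each of them contains the diagonal,
and for $\omega\ne\omega'$ one takes a large multiple of a $\varphi$ with
$f_\varphi(\omega)\ne f_\varphi(\omega')$. A finite subcover provides
$\varphi_1,\dots,\varphi_\ell$ with
\[
   |g(\omega')-g(\omega)|^2\;\le\;2\varepsilon+
   \sum_{j=1}^{\ell}|f_{\varphi_j}(\omega')-f_{\varphi_j}(\omega)|^2
   \qquad\text{for all }\omega,\omega'\in\varOmega .
\]
Set $\omega'=\alpha_t\omega$ and integrate with respect to $m$. By
\eqref{increment}, used for $(\varTheta,n)$ on the left and for
$(\varOmega,m)$ on the right, the result is \eqref{hyp} for
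$\mu=\rho^n_\psi-\sum_j\rho^m_{\varphi_j}$. Now apply Lemma~\ref{fejer}.
\end{proof}

\begin{coro}\label{pp}
  In the situation of Theorem~$\ref{estimate}$, if\/ $\gammahat_m$ is pure
  point, then so is\/ $\gammahat_n$.
\end{coro}

\begin{proof}
Given $\psi$ and $\varepsilon$, let $H$ be generated by the countably many
atoms of the measures $\rho^m_{\varphi_j}$. Then
$\rho^n_\psi(\Ghat\setminus H)\le\varepsilon$. The union of these groups for
$\varepsilon=1,\frac12,\frac13,\dots$ is a countable set that carries
$\rho^n_\psi$.
\end{proof}

\section{Deformations of measure and Delone dynamical systems}\label{deform}

It remains to see that deformations are factor maps. This is a routine
verification, which we carry out much as in \cite[Sec.~5]{BL2}. Let $\Oomega$
be a TMDS. A map $\lambda\colon\varOmega\to\MM$,
$\omega\mapsto\lambda^\omega$, is \emph{admissible} if
\begin{itemize}
\item[(D1)] $\lambda^\omega(\varphi)$ is jointly continuous in
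  $(\omega,\varphi)\in\varOmega\times C_c(G)$, and
\item[(D2)] all $\lambda^\omega$ are supported in one compact set
  $K\subset G$.
\end{itemize}
The \emph{deformation} of $\omega\in\varOmega$ is given by
\[
   \varPhi^\lambda(\omega)(\varphi)\;:=\;\int_G\int_G\varphi(r+s)
   \dd\lambda^{\alpha_{-r}\omega}(s)\dd\omega(r),
   \qquad\varphi\in C_c(G),
\]
and we write $\varOmega^\lambda:=\varPhi^\lambda(\varOmega)$.

\begin{prop}\label{isfactor}
  If\/ $\lambda$ is admissible, then\/ $(\varOmega^\lambda,\alpha)$ is a\/
  {\rm TMDS} and\/ $\varPhi^\lambda\colon\varOmega\to\varOmega^\lambda$ is a
  factor map.
\end{prop}

\begin{proof}
Let $\varOmega\subset\MCV$. Any compact $L\subset G$ is covered by finitely
many translates of $V$, so $C_L:=\sup_{\omega,t}|\omega|(t+L)$ is finite. For
$\varphi\in C_0(G)$, the function $\omega\mapsto\lambda^\omega(\varphi)$ is
continuous by (D1) and (D2), hence bounded. The uniform boundedness principle
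gives $c:=\sup_\omega|\lambda^\omega|(G)<\infty$.

Fix $\varphi\in C_c(G)$. The inner integral
$u_\omega(r):=\lambda^{\alpha_{-r}\omega}(\varphi(r+\cdot))$ is jointly
continuous in $(\omega,r)$, is bounded by $c\,\|\varphi\|_\infty$, and
vanishes for $r$ outside the compact set $L:=\supp(\varphi)-K$. Therefore,
\[
   |\varPhi^\lambda(\omega)(\varphi)|\;=\;|\omega(u_\omega)|
   \;\le\;c\,\|\varphi\|_\infty\,|\omega|\big(\supp(\varphi)-K\big).
\]
So $\varPhi^\lambda(\omega)$ is a measure, and
$|\varPhi^\lambda(\omega)|(t+V)\le c\,C_{\overline{V}-K}$ for all $t$ and
$\omega$. Since $L$ is compact, $u_{\omega'}\to u_\omega$ uniformly as
$\omega'\to\omega$, whence
\[
   |\omega'(u_{\omega'})-\omega(u_\omega)|\;\le\;
   C_L\,\|u_{\omega'}-u_\omega\|_\infty+|(\omega'-\omega)(u_\omega)|
   \;\longrightarrow\;0 .
\]
Thus $\varPhi^\lambda$ is continuous, and $\varOmega^\lambda$ is compact.
Finally, the substitution $r\mapsto r+t$ gives
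$\varPhi^\lambda(\alpha_t\omega)(\varphi)
 =\varPhi^\lambda(\omega)(\varphi(t+\cdot))$. So $\varPhi^\lambda$ commutes
with $\alpha$, and $\varOmega^\lambda$ is invariant.
\end{proof}

We arrive at the theorem of Baake and Lenz.

\begin{theorem}\label{main}
  Let\/ $\Oomega$ be a\/ {\rm TMDS}, and let\/ $\lambda$ be admissible.
\begin{itemize}
\item[\rm (a)] Let\/ $m$ be any invariant probability measure on\/
  $\varOmega$. If the diffraction of\/ $\Oomega$ with respect to\/ $m$ is
  pure point, then so is that of\/ $(\varOmega^\lambda,\alpha)$ with respect
  to\/ $\varPhi^\lambda_*m$.
\item[\rm (b)] Minimality and unique ergodicity each pass from\/ $\Oomega$
  to\/ $(\varOmega^\lambda,\alpha)$.
\item[\rm (c)] Suppose that\/ $\Oomega$ is uniquely ergodic, has pure point
  diffraction, and has only continuous eigenfunctions. Then\/
  $(\varOmega^\lambda,\alpha)$ has these three properties too.
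\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{isfactor}, $\varPhi^\lambda$ is a factor map between two
TMDS. So (a) follows from Corollary~\ref{pp}, and (b) from
Proposition~\ref{inherit}(a). Together with Proposition~\ref{inherit}(b),
they give (c).
\end{proof}

Let us spell out the case of point sets. For an open neighbourhood $V$ of
$0$, let $\mathcal{D}_V(G)$ consist of the sets $\vL\subset G$ with at most
one point in each translate of $V$. We identify $\vL$ with the measure
$\delta_\vL:=\sum_{x\in\vL}\delta_x$. This makes $\mathcal{D}_V(G)$ a TMDS,
whose topology is the local rubber topology \cite[Sec.~4]{BL}. A \emph{point
dynamical system} is a non-empty closed invariant set
$\Op\subset\mathcal{D}_V(G)$. Its subset $\varXi:=\{\vL\in\Op:0\in\vL\}$ is
closed, hence compact. For $q\colon\varXi\to G$, put
\[
   \vL_q\;:=\;\{x+q(\vL-x):x\in\vL\}
   \qquad\text{and}\qquad
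   \Op^q\;:=\;\{\vL_q:\vL\in\Op\}.
\]

\begin{theorem}\label{points}
  Let\/ $\Op\subset\mathcal{D}_V(G)$ be a point dynamical system, and let\/
  $q\colon\varXi\to G$ be continuous with\/ $q(\varXi)-q(\varXi)\subset V$.
  Then\/ $\Op^q$ is a point dynamical system, $\vL\mapsto\vL_q$ is a factor
  map onto it, and all assertions of Theorem~$\ref{main}$ hold for this map.
\end{theorem}

\begin{proof}
As $K:=q(\varXi)$ is compact, there is an open neighbourhood $V'$ of $0$ with
$V'+K-K\subset V$. If $x,y\in\vL$ are both displaced into $t+V'$, then both
lie in $t-q(\vL-x)+V$, so $x=y$. Hence no two points merge, and
$\vL_q\in\mathcal{D}_{V'}(G)$.

Choose $w\in C_c(G)$ with $0\le w\le1$, $w(0)=1$ and $\supp(w)\subset V$, and
set
\[
   \lambda^\vL\;:=\;\sum_{x\in\vL\cap V}w(x)\,\delta_{q(\vL-x)} .
\]
This sum has at most one term, and (D2) holds. Let $\varphi\in C_c(G)$ and
$\vL_\iota\to\vL$. If $\vL\cap V=\{x\}$, then eventually
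$\vL_\iota\cap V=\{x_\iota\}$ with $x_\iota\to x$, and
$\vL_\iota-x_\iota\to\vL-x$ in $\varXi$. If $\vL\cap V=\varnothing$, the total
mass of $\lambda^{\vL_\iota}$ is $\delta_{\vL_\iota}(w)$, which tends to $0$.
In both cases, $\lambda^{\vL_\iota}(\varphi)\to\lambda^\vL(\varphi)$. As all
$\lambda^\vL$ have mass at most $1$, this gives (D1). Finally,
$\lambda^\vL=\delta_{q(\vL)}$ for $\vL\in\varXi$, so
$\varPhi^\lambda(\delta_\vL)=\delta_{\vL_q}$ for all $\vL\in\Op$. Now
Proposition~\ref{isfactor} and Theorem~\ref{main} apply.
\end{proof}

A factor map sends orbit closures onto orbit closures. So, if $\Op$ is the
hull of a Delone set $\vL$, its factor $\Op^q$ is the hull of $\vL_q$.

\section{Further remarks}

(1) The proof of Corollary~\ref{pp} shows that the Bragg peaks of the factor
lie in the group generated by the Bragg peaks of the original system. This is
known, see \cite[Thm.~6.2]{LS}.

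\smallskip

(2) Theorem~\ref{estimate} does not assume pure point diffraction, and the
functions $\varphi_j$ were chosen without reference to $m$. Let $H$ contain
the atoms of all the finite measures involved. For the continuous parts of
the diffraction measures, we then get
\[
   \int_{\Ghat}|\widehat{\psi}|^2\dd(\gammahat_{\varPhi_*m})_{\rm c}
   \;\le\;\varepsilon+\sum_{j=1}^{\ell}
   \int_{\Ghat}|\widehat{\varphi_j}|^2\dd(\gammahat_m)_{\rm c}\,,
\]
simultaneously for all invariant probability measures $m$. In this sense,
weak diffuse scattering stays weak under a given deformation.

\smallskip

(3) In the proof of Theorem~\ref{estimate}, one may take for $g$ any
continuous function on $\varOmega$, with its spectral measure in place of
$\rho^n_\psi$. If $\gammahat_m$ is pure point, all these spectral measures
are thus pure point. Since $C(\varOmega)$ is dense in $L^2(\varOmega,m)$, the
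dynamical spectrum is pure point. So the harder half of \cite[Thm.~7]{BL},
on which the original proof is built, comes out of the same argument.

\end{document}
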